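\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Polynomial-Time Convergence of Random Relaxed Newton's Methods\\ for Every Polynomial and Every Initial Value
\footnote{MSC: 37F10, 37H10, 65H04, 68Q25. Keywords: Random complex dynamics; Random relaxed Newton's method; Generally convergent algorithms; Randomness-induced phenomena.}}
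\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the iteration $z_n=z_{n-1}-\lambda_n\,g(z_{n-1})/g'(z_{n-1})$, where $g$ is a complex polynomial and the step sizes $\lambda_n$ are independent with a fixed law. Sumi proved that for suitable laws the orbit tends to a root almost surely, but no bound on the waiting time was known. We prove that if $\lambda_n$ is $1$ plus an arbitrarily small complex Gaussian, then for every polynomial of degree $d$ with roots in the unit disc, and from every non-critical initial value, the orbit comes within $\varepsilon$ of a root after $d^{O(1)}\log(1/\varepsilon)$ steps in expectation, plus a term logarithmic in the sizes of the initial value and of the first step. No separation of the roots is assumed, and the noise does not depend on $g$ or $d$. The same holds for a large class of laws. Thus a little randomness makes Newton's method a globally convergent polynomial-time algorithm, whereas for $d\geq 4$ no deterministic rational iteration in one variable is even generally convergent.
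\end{abstract}

\section{Introduction and the main results}

This paper concerns the speed of the random dynamical systems which arise when the step size in Newton's method is chosen at random. For a polynomial $g$ of degree $d\geq2$ and $\lambda\in\CC$, let
$$N_{g,\lambda}(z)=z-\lambda\,\frac{g(z)}{g'(z)}.$$
Given a probability measure $\eta$ on $\CC$, the {\bf random relaxed Newton's method} is the Markov chain $z_n=N_{g,\lambda_n}(z_{n-1})$, where $\lambda_1,\lambda_2,\ldots$ are independent with law $\eta$.

The motivation goes back to two questions of Smale \cite{Sm81,Sm85}. Is there a purely iterative root finder which succeeds from essentially every initial value? And is root finding by Newton-type iteration tractable, in the sense that its cost is polynomial in the degree? Newton's method itself can have attracting cycles which are not roots. McMullen \cite{Mc} proved that for $d\geq4$ there is no generally convergent iteration of one complex variable which is rational in that variable and in the coefficients of $g$. Shub and Smale \cite{SS2} showed that there is one if complex conjugation is allowed.

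Randomness is another way around McMullen's theorem. Random complex dynamics began with Fornaess and Sibony \cite{FS}, and the random relaxed Newton's method was introduced by Sumi \cite{Su}. He proved the following. Suppose that $\eta$ is absolutely continuous, that its support is a compact subset of $\{|\lambda-1|<1\}$, and that the interior of the support contains $\{|\lambda-1|\leq\frac12\}$. Then for every $g$ and every non-critical $z_0$, the orbit tends to a root almost surely.

Sumi's proof treats one polynomial at a time, by compactness, and does not bound the time which passes before the orbit settles near a root. There is reason to fear that this time is exponential in $d$. The roots may form about $d$ nested clusters, and near each of them a critical point may throw the orbit back to the largest scale. A fixed chance of passing each obstacle gives a total chance of only $e^{-cd}$.

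We show that the waiting time is nevertheless polynomial. The new features are that (a) the bound is {\bf uniform over all polynomials and all initial values}, and (b) the noise may be {\bf arbitrarily small} and is chosen once for all degrees.

We call $g$ {\bf normalized} if it is monic and its set of roots $Q_g$ lies in the closed unit disc. Every polynomial can be normalized by scaling $z$ and $g$. We put
$$X=\{z\in\CC\mid g(z)g'(z)\neq0\},\qquad W(z)=\log\Big(e+|z|+\Big|\frac{g(z)}{g'(z)}\Big|\Big).$$
For normalized $g$ and $|z|\geq2$ we have $W(z)\leq\log(e+2|z|)$. In general $W(z)$ also records how far the first step throws the orbit.

Our first main result is the following.

\begin{thm}[Newton's method with Gaussian noise]\label{t:gauss}
Let $0<\sigma\leq1$ and $\lambda_n=1+\sigma\xi_n$, where the $\xi_n$ are independent standard complex Gaussians $(\EE|\xi_n|^2=1)$. There is a constant $C$, depending only on $\sigma$, with the following property. For every normalized $g$ of degree $d\geq2$ and every $z_0\in X$, the orbit tends to a root of $g$ almost surely. Moreover, for $0<\varepsilon\leq\frac12$, the expected number of steps until it comes within $\varepsilon$ of a root is at most
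$$Cd^2\,W(z_0)+Cd^{C}\log(1/\varepsilon).$$
\end{thm}

To state the general version, we describe the laws which we allow.

\begin{df}\label{d:adm}
We say that $\eta$ is {\bf admissible} if it has a density $f$ and the following hold.
\begin{itemize}
\item[(A1)] $\sup_\lambda f(\lambda)e^{t|\lambda|}<\infty$ for every $t>0$.
\item[(A2)] $f$ is bounded below by a positive constant in a neighborhood of $0$.
\item[(A3)] $\int\log|1-\lambda/k|\,d\eta<0$ for every $k\in\NN$, and $\int\re\lambda\,d\eta>0$.
\end{itemize}
\end{df}

The first integral in (A3) is the Lyapunov exponent at a root of multiplicity $k$, and its negativity is necessary for convergence (Example~\ref{ex:power}). The second inequality is the limiting case $k\to\infty$. So the next theorem says that, under (A1) and (A2), local attraction at roots forces global convergence in polynomial time.

\begin{thm}\label{t:main}
Let $\eta$ be admissible. There is a constant $C$, depending only on $\eta$, such that the following hold for every normalized $g$ of degree $d\geq2$ and every $z_0\in X$.
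\begin{itemize}
\item[{\em (I)}] {\em ({\bf Convergence})} Almost surely, $z_n$ tends to a root of $g$ exponentially fast.
\item[{\em (II)}] {\em ({\bf Polynomial expected time})} For $0<\delta\leq\frac12$, the time $T_\delta=\min\{n\geq0\mid |g(z_n)|\leq\delta\}$ satisfies
$$\EE\,T_\delta\leq Cd^2\,W(z_0)+Cd^{C}\log(1/\delta).$$
\item[{\em (III)}] {\em ({\bf Staying near the limit})} Let $\varsigma\in(0,1]$ be a lower bound for the distances between distinct roots, and let $p,\varepsilon\in(0,\frac12]$. With probability at least $1-p$, we have $|z_n-\lim_jz_j|\leq\varepsilon$ for all
$$n\geq\frac Cp\Big(d^2\,W(z_0)+d^C\log\frac1{p\,\varepsilon\,\varsigma}\Big).$$
\end{itemize}
\end{thm}

If $|g(z)|\leq\varepsilon^d$, then $z$ is within $\varepsilon$ of a root. Hence (II) contains the bound in Theorem~\ref{t:gauss} and also supplies a stopping rule. Each step takes $O(d)$ exact arithmetic operations.

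\begin{rem}
{\bf (I)} Polynomial bounds are known for the deterministic Newton's method from {\em specially chosen} initial values. Hubbard, Schleicher and Sutherland \cite{HSS} constructed a universal set of initial values, some of which find each root. Schleicher \cite{Sc} bounded the total number of steps for $d$ successful orbits from such a set by $O(d^4\log^2d+d^3\log^2d\,\log(1/\varepsilon))$. See \cite{BAS} for random roots. No such statement can hold for all initial values (Example~\ref{ex:trap}).

{\bf (II)} The path-lifting methods of \cite{Sm81,SS1,KMS} start on a circle around the roots and follow a prescribed path in the target plane. The modifications of Newton's method in \cite{Ka,Tr} converge globally by enforcing a decrease of $|g|$. The bound in \cite{Ka}, for an arbitrary initial value, is $O(\varepsilon^{-2})$ steps until $|g|$ or $|gg'|$ is at most $\varepsilon$. The iteration studied here makes no comparisons, rejects no steps and is never restarted.

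{\bf (III)} We do not claim that the method is faster than the best algorithms, such as Pan's \cite{Pa}. Our exponent $C$ depends on $\eta$ and is not optimized. The factor $\log(1/\varepsilon)$ is optimal (Example~\ref{ex:power}).

{\bf (IV)} The laws in Sumi's theorem do not satisfy (A2), and we do not know whether (II) of Theorem~\ref{t:main} holds for them. If their density is bounded, they become admissible after an arbitrarily small perturbation (Example~\ref{ex:adm}).
\end{rem}

The strategy of the proof is as follows. We measure progress by the number $m$ of roots in the component of a sublevel set of $|g|$ which contains the orbit. We show that the orbit can move from such a component into one with $m'\leq m/2$ roots, with probability at least $(m'/m)^{C}$, unless it reaches the required accuracy first. These probabilities {\bf telescope}, so one trial succeeds with probability $d^{-C}$, however many critical points there are.

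Far from the critical points, a power of $|g|$ is a supermartingale and the orbit descends by itself (Proposition~\ref{p:free}). Near a critical point the sublevel set forks, and we want to steer the orbit into a branch with few roots. The difficulty is that many critical points may form a barrier with very narrow gaps. But distinct gaps lead to distinct components, so a barrier which is expensive to cross also offers a component with correspondingly few roots. Propositions~\ref{p:descent} and \ref{p:fork} make this precise by constructing paths of length $O(\log(m/m'))$ in a suitable conformal metric. Proposition~\ref{p:follow} shows that the orbit follows any path at a cost exponential in its length. Finally, we bound the duration of the excursions caused by failed trials.

The use of inverse branches of $g$, their radii of convergence and Koebe's theorems in this subject is due to Smale \cite{Sm81} and was developed in \cite{SS1,KMS}. The facts on Blaschke products used in Proposition~\ref{p:fork} are classical.

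Section~\ref{s:pre} fixes notation. Section~\ref{s:orbits} contains the four propositions just described. In Section~\ref{s:newton} we prove Theorem~\ref{t:main}. Section~\ref{s:ex} gives examples and deduces Theorem~\ref{t:gauss}, and Section~\ref{s:list} lists the notation.

\section{Preliminaries}\label{s:pre}

\noindent{\bf Notation.} We write $D(x,r)$ for an open disc, $\DD=D(0,1)$ and $t^+=\max(t,0)$. Throughout, $\eta$ is admissible, and we fix $r_0\in(0,1]$ and $c_0>0$ with $f\geq c_0$ on $D(0,r_0)$. The letters $c,C$ denote positive constants which depend only on $\eta$ and may change from line to line. For a normalized $g$ of degree $d\geq2$ we put
$$v=g/g',\qquad u=\log|g|,\qquad s(z)=\dist(z,Q_g).$$
Since $1/v(z)=\sum_q1/(z-q)$, summed over the roots with multiplicity, we have $s\leq d|v|$.

We write $\PP_z,\EE_z$ for the chain started at $z\in X$, and $\mathcal F_n$ for its filtration. As $\eta$ has a density, the orbit stays in $X$ almost surely. Condition (A2) gives
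\begin{equation}\label{eq:dens}
\PP_z(z_1\in E)\geq c_0\,\frac{\operatorname{area}(E)}{|v(z)|^2}\qquad\text{for Borel sets }E\subset D(z,r_0|v(z)|).
\end{equation}

We use the following forms of Koebe's theorems (see \cite{Po}). If $\psi$ is univalent on $D(x,r)$, then its image contains $D(\psi(x),r|\psi'(x)|/4)$, we have $|\psi''(x)/\psi'(x)|\leq4/r$, and $|\psi'|\geq|\psi'(x)|/7$ on $D(x,r/2)$. The hyperbolic metric of a simply connected domain $V\subsetneq\CC$ has density at least $1/(2\dist(\cdot,\partial V))$. Also, by the maximum principle, each component of the preimage under $g$ of a bounded simply connected domain is simply connected.

\begin{df}
We call $g$ {\bf generic} if it has $d-1$ distinct critical points and the corresponding critical values are non-zero with pairwise distinct moduli.
\end{df}

Generic polynomials are dense among the normalized ones. Indeed, after shrinking the roots slightly, a small perturbation makes the $d-1$ critical values distinct, and then one adds a small constant avoiding finitely many lines and points. {\bf We assume that $g$ is generic until Subsection~\ref{ss:proof}.}

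\begin{df}
For $z\in X$, let $\phi_z$ be the holomorphic germ at $0$ with
$$\phi_z(0)=z,\qquad g(\phi_z(w))=g(z)e^w.$$
Let $\rho(z)$ be its radius of convergence, and let $\hat\rho=\min(\rho,1)$.
\end{df}

The map $\phi_z$ takes values in $X$, so $\rho(z)<\infty$ by Picard's theorem. We have $\phi_z'=v\circ\phi_z$ and $u(\phi_z(w))=u(z)+\re w$. Moreover $\phi_z$ is univalent on $D(0,\hat\rho(z))$, because $e^w$ is. The germ at $\phi_z(w)$ is $\phi_z(w+\cdot)$. Hence
\begin{equation}\label{eq:lip}
|\rho(\phi_z(w))-\rho(z)|\leq|w|,\qquad \rho(\phi_z(tw_*))=(1-t)\rho(z)\quad(0\leq t<1),
\end{equation}
where $w_*$ is a singular point on the circle of convergence.

\begin{df}
A {\bf level domain} of level $t$ is a component $\Omega$ of $\{u<t\}$. Its {\bf weight} $m(\Omega)\geq1$ is the number of roots in it. For $z\in X$, let $\Omega(z)$ be the level domain of level $u(z)$ with $z$ on its boundary, and let $m(z)=m(\Omega(z))$.
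\end{df}

If $z\in\Omega$, then $\Omega(z)\subset\Omega$. The map $g:\Omega\to D(0,e^t)$ is proper of degree $m(\Omega)$, so it has $m(\Omega)-1$ critical points. Let $\mathcal L(\Omega)$ consist of $t$ and the values of $u$ at these points. By the lifting property of coverings,
\begin{equation}\label{eq:levels}
\sharp\mathcal L(\Omega)\leq m(\Omega),\qquad\rho(z)\geq\dist(u(z),\mathcal L(\Omega))\quad(z\in\Omega\cap X).
\end{equation}

We next introduce a metric for which the critical points are ordinary points.

\begin{df}
For $x\notin Q_g$, let $\ell(x)$ be the supremum of those $r$ for which $g$ has no root in $D(x,r)$ and a branch of $\log g$ maps $D(x,r)$ onto a set of diameter at most $1$. Let $\dist_g$ be the distance on $\CC\setminus Q_g$ given by the metric $|dx|/\ell(x)$. Put
$$\beta(x)=|v(x)|/\ell(x),\qquad A(x)=1+\log\beta(x).$$
These are infinite exactly at the critical points. For $x\in X$ put
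$$U(x)=D\big(x,\kappa\ell(x)/\beta(x)\big),\qquad\text{where }\kappa=r_0/200.$$
\end{df}

\begin{lem}\label{l:scale}
\begin{itemize}
\item[{\em (a)}] The function $\ell$ is $1$-Lipschitz, $\ell\geq s/(4d)$ and $\beta\geq1$.
\item[{\em (b)}] On $X$ we have $1/(64\beta^2)\leq\hat\rho\leq8/\beta$.
\item[{\em (c)}] If $x\in X$ and $x'\in U(x)$, then $x'=\phi_x(w)$ with $|w|\leq\hat\rho(x)/2$, and $\frac12|v(x)|\leq|v(x')|\leq2|v(x)|$.
\end{itemize}
\end{lem}

\begin{proof}
The property defining $\ell$ passes to subdiscs, so $\ell$ is $1$-Lipschitz. On $D(x,s(x)/(4d))$ we have $|g'/g|\leq2d/s(x)$, which gives $\ell\geq s/(4d)$. Cauchy's estimate gives $|g'/g|\leq1/\ell$. This proves (a).

By Koebe's theorem, $\phi_x(D(0,\hat\rho/2))$ contains $D(x,\hat\rho|v|/8)$. Hence $\ell\geq\hat\rho|v|/8$, which is the upper bound in (b).

Write $\ell,\beta$ for the values at $x$, and let $F=\log(g/g(x))$. Cauchy's estimate gives $|F''|\leq8/\ell^2$ on $D(x,\ell/2)$. Therefore $|F'-F'(x)|\leq|F'(x)|/2$ on $D(x,\ell/(16\beta))$. So $F$ is univalent on this disc, and its image contains $D(0,1/(64\beta^2))$. This proves the lower bound in (b), and the estimate for $v=1/F'$ in (c). Finally $|F|\leq3\kappa/(2\beta^2)\leq1/(128\beta^2)$ on $U(x)$, which gives the rest of (c).
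\end{proof}

By (b), the image under $\phi_z$ of a path in the $w$-plane has $\dist_g$-length at most
\begin{equation}\label{eq:length}
8\int\frac{|dw|}{\hat\rho(\phi_z(w))}.
\end{equation}

Condition (A3) enters only through the next lemma.

\begin{lem}\label{l:noise}
There are $\varepsilon_0,\theta,\gamma\in(0,1)$, depending only on $\eta$, such that the functions
$$Y_k(\lambda)=k\log\Big(\Big|1-\frac\lambda k\Big|+\varepsilon_0\frac{|\lambda|}k\Big)\quad(k\in\NN),\qquad Y_\infty(\lambda)=-\re\lambda+\varepsilon_0|\lambda|$$
satisfy $\int e^{\theta Y_k}d\eta\leq1-\gamma$ for all $k\in\NN\cup\{\infty\}$.
\end{lem}

\begin{proof}
We have $\log t\leq t-1$ and $|1-\mu|\leq1-\re\mu+|\mu|^2/2$. Hence, for $k_0\leq k\leq\infty$,
$$Y_k\leq Y_*:=\min\big(2|\lambda|,\ -\re\lambda+\varepsilon_0|\lambda|+|\lambda|^2/(2k_0)\big).$$
By (A3), $Y_*$ has negative mean if $k_0$ is large and $\varepsilon_0$ is small. By (A3) and monotone convergence, so do $Y_1,\ldots,Y_{k_0-1}$ after $\varepsilon_0$ is decreased. These finitely many functions are bounded in modulus by $C+2|\lambda|$. By (A1), their moment generating functions are smooth, with negative derivative at $0$. Take $\theta$ small.
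\end{proof}

\section{Random orbits and level domains}\label{s:orbits}

\subsection{Following a path}

\begin{prop}\label{p:follow}
Let $x,y\in X$ and $J=\dist_g(x,y)+A(x)+A(y)$. There is an integer $N\leq CJ$ such that $\PP_{x'}(z_N\in U(y))\geq e^{-CJ}$ for every $x'\in U(x)$.
\end{prop}

\begin{proof}
Put $c_1=r_0/20$, so that $e^{c_1(1+\log\beta)}\leq1+r_0\beta/4$ for all $\beta\geq1$.

\noindent\underline{Claim.} If $x_1,x_2\in X$ are joined by a path of length $t\leq c_1A(x_1)$, then
$$\PP_{x'}(z_1\in U(x_2))\geq e^{-C(A(x_1)+A(x_2))}\qquad\text{for all }x'\in U(x_1).$$

Write $\ell_i,\beta_i$ for the values at $x_i$. Since $\ell$ is $1$-Lipschitz, $e^{-t}\leq\ell_2/\ell_1\leq e^t$ and $|x_2-x_1|\leq(e^t-1)\ell_1$. Thus every point of $U(x_2)$ is at distance less than
$$(\kappa+e^t-1+\kappa e^t)\ell_1\leq r_0\beta_1\ell_1/2\leq r_0|v(x')|$$
from $x'$. By \eqref{eq:dens} and Lemma~\ref{l:scale}(c), the probability is at least $c\,e^{-2t}\beta_1^{-2}\beta_2^{-2}$. This proves the claim.

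Take a path from $x$ to $y$ of length $K\leq\dist_g(x,y)+1$, parametrized by arc length. Let $a(t)$ be the value of $A$ along it. Then $a:[0,K]\to[1,\infty]$ is continuous. It may be very large or infinite in places, and we must not land there.

Put $t_0=0$, and write $a_i=a(t_i)$. If $t_i+c_1a_i\geq K$, put $t_{i+1}=K$ and stop. Otherwise let $t_{i+1}$ be the first $t>t_i$ at which either $t=t_i+c_1a_i$ (a {\em full} step) or $a(t)=2a_i$ (a {\em doubling} step). A full step advances by at least $c_1$, and $a_i<K/c_1$ at every step but the last. So the construction stops, after $N$ steps, say.

The sum of the $a_i$ over the full steps is at most $K/c_1$, and $a_{N-1}\leq\max(a_0,2K/c_1)$. The sum over a maximal run of doubling steps is at most the value of $a_i$ at the step which follows the run. Therefore
$$N\leq\sum_{i<N}a_i\leq6K/c_1+2a_0\leq CJ.$$
Apply the claim to the $N$ steps and use the Markov property.
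\end{proof}

\subsection{Descending through critical levels}

For $h>0$ let
$$\Delta_h=\{w\mid\re w\geq-h/4,\ |\im w|<h/4-\re w\}.$$
This is a triangle with apex $h/4$. It includes its {\bf base}, an open vertical segment of length $h$. We call $h$ its size and $0$ its center. Note that $D(0,h/6)\subset\Delta_h\subset D(0,h)$.

\begin{df}
A {\bf cell} is a pair $(z,h)$, with $z\in X$ and $0<h\leq1$, such that $\phi_z$ continues analytically to a neighborhood of $\Delta_h$. The image of the base lies on the boundary of a unique level domain $\Omega(z,h)\subset\Omega(z)$ of level $u(z)-h/4$. The {\bf level} and {\bf weight} of the cell are those of $\Omega(z,h)$.
\end{df}

If $h\leq\hat\rho(z)$, then $(z,h)$ is a cell. Conversely, every cell satisfies
\begin{equation}\label{eq:cell}
\rho(z)\geq h/6,\qquad A(z)\leq C+\log(1/h).
\end{equation}

\begin{prop}\label{p:descent}
Let $(z,h)$ be a cell of level $t$ and weight $m$, and let $L\geq0$. There is a cell $(y,1)$ of level at most $t-L$, with $\Omega(y,1)\subset\Omega(z,h)$, whose weight $m'$ satisfies
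$$\dist_g(z,y)\leq C\big(1+L+\log(1/h)+\log(m/m')\big).$$
\end{prop}

\begin{proof}
We move a triangle in the $w$-plane by homotheties, together with a holomorphic function $\phi$ on it such that $g(\phi(w))=g(z)e^w$. We start with $\Delta_h$ and $\phi_z$, and use three moves.

\smallskip
\noindent{\em Growing.} Dilate the triangle about its apex, continuing $\phi$, until the size is $1$ or the image of the open base contains a critical point. This is well defined. Indeed, $\phi$ continues without obstruction while the base moves between two consecutive critical levels. At a critical level $\phi$ extends continuously to the base, and it continues across the base unless the image contains a critical point. The associated level domains decrease during this move.

\smallskip
\noindent{\em Splitting.} Suppose that growing has stopped at size $\tilde h\leq1$ with a critical point $p$ on the image of the base. By genericity, and since $\tilde h<2\pi$, exactly one point of the base is mapped to a critical point. It cuts the base into two open segments, of lengths $h_1+h_2=\tilde h$.

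Near $p$, the set $\{u>u(p)\}$ consists of two opposite sectors, and so does $\{u<u(p)\}$. The triangle is mapped into one of the former. Hence the two segments border the two different sectors of $\{u<u(p)\}$. These sectors lie in different level domains $\Omega_1,\Omega_2$. Otherwise a Jordan curve in $\{u<u(p)\}\cup\{p\}$ would enclose points with $u>u(p)$, contrary to the maximum principle.

Both $\Omega_i$ lie in the level domain $\Omega$ of the cell from which the growth began. So $m(\Omega_1)+m(\Omega_2)\leq m(\Omega)$, and there is an $i$ with
\begin{equation}\label{eq:ratio}
\tilde h/h_i\leq m(\Omega)/m(\Omega_i).
\end{equation}
Shrink the triangle about an end of its base until the base is the $i$th segment. This gives a cell with level domain $\Omega_i$. Then resume growing.

\smallskip
\noindent{\em Halving.} Suppose that we have reached a cell of size $1$. If its level is at most $t-L$, stop. Otherwise shrink the triangle by the factor $\frac12$ about the midpoint of its base, and resume growing.

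\smallskip
Each splitting lowers the weight, so there are finitely many. After a halving, the level falls by at least $\frac14$ before the size is $1$ again. So there are at most $4L+1$ halvings, and the process stops at a cell $(y,1)$.

By \eqref{eq:ratio}, the decreases of the logarithm of the size add up to at most $\log(m/m')+(4L+1)\log2$. The increases exceed the decreases by $\log(1/h)$. In each move the center travels no faster than the size changes, and $\hat\rho$ at the image of the center is at least one sixth of the size. By \eqref{eq:length}, the image of the path of centers has length at most $48$ times the total variation of the logarithm of the size.
\end{proof}

\subsection{Passing a critical point}

Proposition~\ref{p:descent} does not force the weight to decrease. A nearby critical point does, whether it lies above or below the current level.

\begin{prop}\label{p:fork}
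Let $\Omega$ be a level domain of level $t$ and weight $m$. Let $z\in\Omega\cap X$ satisfy $u(z)\leq t-3$ and $\rho(z)\leq\frac12$. Then there is a cell $(y,h)$ of level less than $t$ whose weight $m'$ satisfies
$$m'\leq m/2,\qquad h\geq c\,m'/m,\qquad\dist_g(z,y)\leq C\log(m/m').$$
\end{prop}

\begin{proof}
Choose $a\in[1,2]$ so that the square $P=\{|\re w|<a,\ |\im w|<a\}$ has no boundary point $w$ for which $g(z)e^w$ is a critical value. The exponential is injective on $\overline P$. Let $V$ be the component of $g^{-1}(g(z)\exp P)$ containing $z$. It is a Jordan domain contained in $\Omega$. The map $F=\log(g/g(z)):V\to P$ is proper, of degree $n$, say, and is a covering on the boundary.

The open left side of $P$ has $n$ lifts $\Gamma_1,\ldots,\Gamma_n\subset\partial V$. Each $\Gamma_j$ lies on the boundary of a level domain $\Omega_j\subset\Omega$ of level $u(z)-a$. Put $m_j=m(\Omega_j)$.

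\smallskip
\noindent\underline{Claim 1.} The $\Omega_j$ are distinct. Hence $\sum_jm_j\leq m$.

Let $\Sigma$ be the union of the disc $D(0,|g(z)|e^{-a})$, the annular sector $g(z)\exp P$ and their common open boundary arc. It is simply connected, and so is the component $\Sigma'$ of $g^{-1}(\Sigma)$ containing $V$. Each $\Gamma_j$ is a crosscut of $\Sigma'$, so it separates $V$ from $\Omega_j$ in $\Sigma'$. If $\Omega_i=\Omega_j$ with $i\neq j$, then $V\cup\Gamma_i\cup\Omega_j$ is connected and avoids $\Gamma_j$. This contradiction proves Claim 1.

\smallskip
Take conformal maps $\Xi:\DD\to V$ and $\Theta:P\to\DD$ with $\Xi(0)=z$ and $\Theta(0)=0$. Then $B=\Theta\circ F\circ\Xi$ is a Blaschke product of degree $n$ with $B(0)=0$. Let $I\subset\partial\DD$ be the image under $\Theta$ of the middle half of the left side of $P$. Its length $|I|<\pi/2$ is an absolute constant. Write $B^{-1}(I)=I_1\cup\dots\cup I_n$, with $\Xi(I_j)\subset\Gamma_j$. Since $B$ preserves arc length measure on the circle, $\sum_j|I_j|=|I|$.

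\smallskip
\noindent\underline{Claim 2.} There is an absolute constant $c'>0$ such that $|I_j|\leq(1-c')|I|$ for all $j$.

Let $0,b_2,\ldots,b_n$ be the zeros of $B$. For $|\zeta|=1$,
\begin{equation}\label{eq:blaschke}
|B'(\zeta)|=1+\sum_{i\geq2}\frac{1-|b_i|^2}{|\zeta-b_i|^2}\geq1+\frac12\sum_{i\geq2}(1-|b_i|).
\end{equation}
If $|I_j|>(1-c')|I|$, then $|B'|<1/(1-c')$ somewhere on $I_j$. Hence $|B'(0)|=\prod_{i\geq 2}|b_i|\geq1-2c'/(1-c')$. Apply the Schwarz--Pick lemma to $B(\zeta)/\zeta$. For small $c'$, it shows that $B$ is uniformly close to a rotation on $D(0,7/8)$. By Rouch\'e's theorem, $B$ has an inverse branch on $D(0,3/4)$ which fixes $0$. Since $|\Theta(w)|\leq|w|$ on $\DD$, it follows that $\phi_z=\Xi\circ B^{-1}\circ\Theta$ is holomorphic on $D(0,3/4)$. This contradicts $\rho(z)\leq\frac12$, and Claim 2 is proved.

\smallskip
At most one index has $m_j>m/2$. By Claim 2, the other arcs have total length at least $c'|I|$. By Claim 1, we can therefore fix $j$ with
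\begin{equation}\label{eq:choice}
m':=m_j\leq m/2,\qquad|I_j|\geq c\,m'/m.
\end{equation}

It remains to place a triangle on $\Gamma_j$. Let $\omega$ denote harmonic measure in $\DD$. Counting preimages with multiplicity, we have
$$\sum_{B(\zeta)=b}\omega(\zeta,I_j)=\omega(b,I)\qquad(b\in\DD),$$
because both sides are bounded harmonic functions of $b$ with the same boundary values. The right side is less than $1$, and less than $\frac14$ at $b=0$. So $B$ is injective and omits $0$ on $\{\omega(\cdot,I_j)>\frac12\}$. By reflection, $B$ is univalent and omits $0$ on the disc whose boundary meets $\partial\DD$ orthogonally at the ends of $I_j$. This disc contains $D(\zeta_0,r)$, where $\zeta_0$ is the midpoint of $I_j$ and $r=|I_j|/4$.

By \eqref{eq:blaschke} and Koebe's theorem, $1\leq|B'(\zeta_0)|\leq4/r$. Put $b_0=B(\zeta_0)$. Then $B$ has an inverse branch $B_0$ on $D(b_0,r/4)$ with $B_0(b_0)=\zeta_0$, and $|B_0'|\geq cr$ on $D(b_0,r/8)$.

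The map $\Theta$ extends by reflection across the left side of $P$, and $c\leq|\Theta'|\leq C$ near the middle half of that side. Put $h=c''r$, with $c''$ a small absolute constant. Let $\Delta=w_1+\Delta_h$ be the triangle whose base has midpoint $\Theta^{-1}(b_0)$. Then $\Theta(\Delta)\subset D(b_0,r/8)$. The map $\Xi\circ B_0\circ\Theta$ is a branch of $F^{-1}$ on $\Delta$ and sends the base into $\Gamma_j$, which contains no critical point. So $y=\Xi(B_0(\Theta(w_1)))$ defines a cell $(y,h)$ with $\Omega(y,h)=\Omega_j$. By \eqref{eq:choice}, $h\geq cm'/m$.

Koebe's theorem gives first $1-|\Theta(w_1)|\geq ch$, and then $1-|B_0(\Theta(w_1))|\geq crh$. So the hyperbolic distance from $z$ to $y$ in $V$ is at most $C+2\log(1/r)$, and hence at most $C\log(m/m')$. Finally, $F(V)$ has diameter less than $6$, so the Schwarz lemma gives $\ell\geq\dist(\cdot,\partial V)/12$ on $V$. Thus $\dist_g$ is at most $24$ times the hyperbolic distance in $V$.
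\end{proof}

\subsection{Orbits far from the critical points}

When $\rho(z)$ is large, $g$ looks near $z$ like either an exponential or a power. The next lemma makes this quantitative.

\begin{lem}\label{l:step}
There is a constant $c_2>0$, and for each $z\in X$ a set $G_z\subset\CC$, such that the following hold with $\rho=\rho(z)$.
\begin{itemize}
\item[{\em (a)}] If $\lambda\in G_z$, then $N_{g,\lambda}(z)=\phi_z(w)$ for some $|w|\leq\rho/2$.
\item[{\em (b)}] $\int_{G_z}\exp\big(\theta(u(N_{g,\lambda}(z))-u(z))\big)\,d\eta\leq1-\gamma$.
\item[{\em (c)}] $\eta(\CC\setminus G_z)\leq\eta(|\lambda|>c_2\rho)+C\exp\big(-m(z)-\rho/(4m(z))\big)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $K\geq4$ be a large constant, depending on $\varepsilon_0$. Write $\phi=\phi_z$ and $v=v(z)$.

\smallskip
\noindent{\em Case 1: $\phi$ is univalent on $D(0,\rho/K)$.} By Koebe's theorem, $w(\lambda)=\phi^{-1}(z-\lambda v)$ is holomorphic for $|\lambda|<\rho/(4K)$. It satisfies $|w|<\rho/K$, $w(0)=0$ and $w'(0)=-1$. By Cauchy's estimates, $|w(\lambda)+\lambda|\leq\varepsilon_0|\lambda|$ on $G_z:=D(0,c_2\rho)$, if $c_2\leq1/(8K)$ is small enough. Thus $\re w\leq Y_\infty(\lambda)$ on $G_z$, and Lemma~\ref{l:noise} gives (b). Statements (a) and (c) are clear.

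\smallskip
\noindent{\em Case 2: $\phi$ is not univalent on $D(0,\rho/K)$.} If $\phi(w_1)=\phi(w_2)$, then $w_2-w_1\in2\pi i\ZZ$, and this difference is a period of $\phi$ by uniqueness of lifts. So $\phi$ has a non-zero period of modulus less than $2\rho/K$, and it extends periodically to the strip $|\re w|<\rho/2$. Let $2\pi ik$, with $k\in\NN$, be the least period of the extension. Then $k<\rho/(\pi K)$, and
$$\phi(w)=\psi(e^{w/k}),\quad\text{with $\psi$ univalent on }\{1/S<|\zeta|<S\},\quad S=e^{\rho/(2k)}>e^{\pi K/2}.$$

We have $g(\psi(\zeta))=g(z)\zeta^k$. By the argument principle, the Jordan curve $\psi(\partial\DD)$ is positively oriented and encloses $k$ roots. Its interior is $\Omega(z)$, so $k=m(z)$. Its tangent turns once, so $\psi'$ has winding number $0$ along $\partial\DD$. Hence the Laurent series $\zeta\psi''/\psi'=\sum_np_n\zeta^n$ has $p_0=0$.

Koebe's theorem on the discs $D(\zeta,|\zeta|/2)$ gives $|\zeta\psi''/\psi'|\leq8$ for $2/S\leq|\zeta|\leq S/2$. Thus $|p_n|\leq8(2/S)^{|n|}$. Integrating, we obtain $\psi'(\zeta)/\psi'(1)=1+O(S^{-1/2})$ on the annulus $\mathcal A=\{S^{-1/2}\leq|\zeta|\leq S^{1/2}\}$. Each $\zeta\in\mathcal A$ is joined to $1$ in $\mathcal A$ by a path of length at most $5|\zeta-1|$. So the function $\Psi(\zeta)=1+(\psi(\zeta)-\psi(1))/\psi'(1)$ satisfies
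\begin{equation}\label{eq:Psi}
|\Psi(\zeta)-\zeta|\leq CS^{-1/2}|\zeta-1|\qquad(\zeta\in\mathcal A).
\end{equation}
Since $v=\psi'(1)/k$, the equation $\psi(\zeta)=z-\lambda v$ is equivalent to $\Psi(\zeta)=1-\lambda/k$. Put
$$G_z=\{\lambda\mid S^{-1/4}\leq|1-\lambda/k|\leq S^{1/4}\}.$$

Let $\lambda\in G_z$ and $\xi=1-\lambda/k$. For $K$ large, \eqref{eq:Psi} and Rouch\'e's theorem give $\zeta\in D(\xi,|\xi|/2)$ with $\Psi(\zeta)=\xi$. Using \eqref{eq:Psi} again, we get $|\zeta-\xi|\leq\varepsilon_0|\xi-1|=\varepsilon_0|\lambda|/k$. Put $w=k\log\zeta$, with the principal branch. Then $|w|\leq\rho/8+4k\leq\rho/2$ and $\re w\leq Y_k(\lambda)$. This proves (a) and (b).

If $|1-\lambda/k|>S^{1/4}$, then $|\lambda|>k(S^{1/4}-1)\geq\rho/8$. The disc $|1-\lambda/k|<S^{-1/4}$ has area $\pi k^2e^{-\rho/(4k)}$, and $f\leq Ce^{-2k}$ on it by (A1). This proves (c).
\end{proof}

The condition defining Case 1 is closed in $z$, so $\{(z,\lambda)\mid\lambda\in G_z\}$ is a Borel set. We call the $n$th step {\bf tame} if $\lambda_n\in G_{z_{n-1}}$, and {\bf wild} otherwise.

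\begin{prop}\label{p:free}
There are constants $R\geq1$ and $L\geq R+3$ with the following property. Let $\Omega$ be a level domain of level $t$ and weight $m$, and let $b\in\RR$. Let $z\in\Omega\cap X$ satisfy $u(z)\leq t-L$ and $\rho(z)\geq\frac1{12}$. Then there is a stopping time $\tau$ such that, with $\PP_z$-probability at least $\frac12$,
$$\tau\leq C(1+(t-b)^+),\qquad z_\tau\in\Omega,\qquad u(z_\tau)\leq t-R-3,\qquad\rho(z_\tau)\geq\tfrac1{12},$$
and at least one of the following holds:
$$\text{\em (i) }u(z_\tau)\leq b,\qquad\text{\em (ii) }m(z_\tau)\leq m/2,\qquad\text{\em (iii) }\rho(z_\tau)\leq R.$$
\end{prop}

\begin{proof}
The constants $c,C$ in this proof do not depend on $R$ or $L$. Let $\tau$ be the first $n\geq0$ such that $z_n$ satisfies (i), (ii) or (iii), or $u(z_n)>t-R-3$, or the $n$th step is wild.

The two ends of a tame step are joined by the image of a segment, along which $u$ is monotone. So the orbit stays in $\Omega$ as long as the steps are tame and $u<t$. By \eqref{eq:lip}, a tame step decreases $\rho$ by at most one half. Therefore all the conclusions hold unless $\tau$ is too large, or the orbit stops by a tame step above the level $t-R-3$, or it stops by a wild step. We show that each of these events has probability at most $\frac16$.

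Let $M_n=e^{\theta u(z_n)}$ if $n\leq\tau$ and the first $n$ steps are tame, and let $M_n=0$ otherwise. Lemma~\ref{l:step}(b) gives
\begin{equation}\label{eq:super}
\EE(M_{n+1}\mid\mathcal F_n)\leq(1-\gamma)M_n.
\end{equation}
Hence $\PP_z(\tau>n)\leq(1-\gamma)^ne^{\theta(t-b)}$, which takes care of the first event. By the maximal inequality, the second event has probability at most $e^{-\theta(L-R-3)}$. This is at most $\frac16$ once $L-R$ is large.

For the third event we need two occupation bounds:
\begin{align}
\EE_z\,\sharp\{n<\tau\mid j\leq u(z_n)\leq j+1\}&\leq C&&(j\in\ZZ),\label{eq:occ1}\\
\EE_z\,\sharp\{n<\tau\mid\rho(z_n)\leq r\}&\leq e^{Cr}&&(r\geq1).\label{eq:occ2}
\end{align}
To get \eqref{eq:occ1}, sum \eqref{eq:super} from the first visit to $[j,j+1]$ onwards. This bounds the expectation by $e^\theta/\gamma$.

To get \eqref{eq:occ2}, suppose that $1<\rho(x)\leq r$. By \eqref{eq:lip} and \eqref{eq:length}, there is a point $y$ with $\rho(y)=\frac12$ and $\dist_g(x,y)\leq16r$. Both $A(x)$ and $A(y)$ are at most $C$, and $\rho\leq\frac34<R$ on $U(y)$. So by Proposition~\ref{p:follow}, each visit counted in \eqref{eq:occ2} is followed by stopping within $Cr$ steps, with conditional probability at least $e^{-Cr}$. Considering visits more than $Cr$ steps apart, we obtain \eqref{eq:occ2}.

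The probability of stopping by a wild step is $\EE_z\sum_{n<\tau}\eta(\CC\setminus G_{z_n})$. For $n<\tau$ we have $\rho(z_n)>R$ and $m/2<m(z_n)\leq m$. By \eqref{eq:levels}, the second term in Lemma~\ref{l:step}(c) at $z_n$ is then at most
$$Ce^{-m/2-R/(8m)}\sum_{l\in\mathcal L(\Omega)}e^{-|u(z_n)-l|/(8m)}.$$
Apply \eqref{eq:occ2} to the first term and \eqref{eq:occ1} to the second. We find that the probability of the third event is at most
$$\sum_{j\geq\lfloor R\rfloor}e^{C(j+1)}\,\eta(|\lambda|>c_2j)+Cm^2e^{-m/2-R/(8m)}.$$
By (A1) the series converges. So the whole expression tends to $0$ as $R\to\infty$, uniformly in $m$. We fix $R$ so that it is at most $\frac16$, and then fix $L$.
\end{proof}

\section{Random relaxed Newton's method}\label{s:newton}

From now on $R$ and $L$ are the constants of Proposition~\ref{p:free}, and $0<\delta\leq\frac12$.

\subsection{One trial succeeds with polynomial probability}

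\begin{prop}\label{p:cell}
There are constants $C_1,C_2$ with the following property. Let $(z,h)$ be a cell of weight $m$ and level at most $t_0$, and put $H=1+(t_0-\log\delta)^+$. Then for every $x\in U(z)$,
$$\PP_x\big(T_\delta\leq C_1\log(1/h)+C_2mH\big)\geq h^{C_1}(2m)^{-C_2}.$$
\end{prop}

\begin{proof}
We use induction on $m$, with $t_0$ fixed. The constant $C_1$ is taken large enough for the two applications of Proposition~\ref{p:follow} below, which do not involve the induction. We choose $C_2\geq2C_1$ at the end. The constants $c,C$ do not depend on $C_2$.

Let $c_3\leq\frac16$ be a constant for which the bound $h\geq c_3m'/m$ holds in Proposition~\ref{p:fork}. Call a cell $(y',h')$ {\em light} if its level is at most $t_0$, its weight $m'$ is at most $m/2$, and $h'\geq c_3m'/m$. There are no light cells if $m=1$. For a light cell and $x'\in U(y')$, the induction hypothesis gives
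\begin{equation}\label{eq:light}
\PP_{x'}\big(T_\delta\leq C\log(2m)+\tfrac12C_2mH\big)\geq\Big(\frac{c_3m'}m\Big)^{C_1}(2m')^{-C_2}\geq c\Big(\frac m{m'}\Big)^{C_1}m^{-C_2}.
\end{equation}
In the last step we used $(m/m')^{C_2-2C_1}\geq2^{C_2-2C_1}$.

Let $\Omega=\Omega(z,h)$, and let $t\leq t_0$ be its level. Proposition~\ref{p:descent}, with $L+1$ in place of $L$, gives a cell $(y,1)$ of some weight $m_1\leq m$. By Proposition~\ref{p:follow} and \eqref{eq:cell}, the orbit of $x$ enters $U(y)$ within $C_1\log(1/h)+C\log(2m)$ steps, with probability at least $c\,h^{C_1}(m_1/m)^{C_1}$.

If $m_1\leq m/2$, then $(y,1)$ is light, and we apply \eqref{eq:light}. The powers of $m/m_1$ cancel.

Suppose that $m_1>m/2$. Then the above probability is at least $c\,h^{C_1}$. By Lemma~\ref{l:scale}(c), every point of $U(y)$ lies in $\Omega$ and satisfies $u\leq t-L$ and $\rho\geq\frac1{12}$. Apply Proposition~\ref{p:free} with $b=\log\delta$. With probability at least $\frac12$, after at most $CH$ further steps the orbit is at a point $x_1$ satisfying the conclusions of that proposition. There are three cases.
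\begin{itemize}
\item[(i)] $u(x_1)\leq\log\delta$. Then $T_\delta$ has occurred.
\item[(ii)] $m(x_1)\leq m/2$. Then $(x_1,\frac1{12})$ is a light cell, and \eqref{eq:light} applies at $x_1$.
\item[(iii)] $\rho(x_1)\leq R$. By \eqref{eq:lip} and \eqref{eq:length}, there is a point $x_2\in\Omega\cap X$ with $\rho(x_2)\leq\frac12$, $u(x_2)\leq t-3$ and $\dist_g(x_1,x_2)\leq16R$. Proposition~\ref{p:fork} at $x_2$ gives a light cell $(y',h')$, of weight $m'$, such that
$$\dist_g(x_1,y')+A(x_1)+A(y')\leq C\log(m/m').$$
By Proposition~\ref{p:follow}, the orbit of $x_1$ enters $U(y')$ within $C\log(2m)$ steps, with probability at least $(m'/m)^{C_1}$. Then we apply \eqref{eq:light}, and again the powers of $m/m'$ cancel.
\end{itemize}

In every case, the strong Markov property yields
$$\PP_x\big(T_\delta\leq C_1\log(1/h)+C(H+\log(2m))+\tfrac12C_2mH\big)\geq c\,h^{C_1}m^{-C_2}.$$
Choose $C_2$ so large that $2^{-C_2}\leq c$ and $C(H+\log(2m))\leq\frac12C_2mH$ for all $m,H\geq1$. This completes the induction.
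\end{proof}

\begin{prop}\label{p:trial}
For every $z\in X$,
$$\PP_z\big(T_\delta\leq Cd^2(W(z)+\log(1/\delta))\big)\geq d^{-C}.$$
\end{prop}

\begin{proof}
Put $r=r_0|v(z)|/2$. If $s(z)\geq r$, then $\beta(z)\leq8d/r_0$ by Lemma~\ref{l:scale}(a), and we set $y=z$.

Otherwise there is a root $q$ with $D(q,r)\subset D(z,r_0|v(z)|)$. Choose $r'\in[r/4,r/2]$ so that the circle $|x-q|=r'$ has distance at least $r/(16d)$ from all roots. This is possible because the excluded radii have total length at most $r/8$. By the argument principle, there is a point $y$ on this circle with $|v(y)|\leq r'$. By Lemma~\ref{l:scale}(a),
$$r/(64d^2)\leq\ell(y)\leq r/2,\qquad\beta(y)\leq32d^2.$$
So $U(y)$ lies in $D(q,r)$ and has radius at least $crd^{-4}$. By \eqref{eq:dens}, $\PP_z(z_1\in U(y))\geq cd^{-8}$.

In both cases $h=\hat\rho(y)\geq cd^{-4}$ by Lemma~\ref{l:scale}(b), and $|y|\leq|z|+|v(z)|$. The cell $(y,h)$ has weight at most $d$ and level at most $d\log(1+|y|)\leq dW(z)$. Apply Proposition~\ref{p:cell} with $t_0=dW(z)$.
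\end{proof}

\subsection{Excursions}

A failed trial may leave the orbit far from the roots, or very close to a critical point. The next lemma shows that this costs only polynomial time on average.

\begin{lem}\label{l:return}
If $z\in X$ and $n\geq d^2W(z)/\gamma$, then $\EE_zW(z_n)\leq Cd^2$.
\end{lem}

\begin{proof}
Put $\alpha=\theta/d$. Let $|x|\geq2$. The numbers $1/(x-q)$, $q\in Q_g$, lie in the image of $\overline{D(x,1)}$ under inversion, which is a disc. So does their average $1/(d\,v(x))$. Hence $|d\,v(x)-x|\leq1$. In particular $|v(x)|\leq|x|$ and $|N_{g,\lambda}(x)|\leq|1-\lambda/d|\,|x|+|\lambda|/d$. By Lemma~\ref{l:noise} and Jensen's inequality,
$$\int|1-\lambda/d|^\alpha\,d\eta\leq\int e^{\theta Y_d/d^2}d\eta\leq1-\gamma/d^2.$$
Therefore
\begin{equation}\label{eq:outside}
\EE_x|z_1|^\alpha\leq(1-\gamma/d^2)|x|^\alpha+C\qquad(|x|\geq2).
\end{equation}

Now let $x\in X$ be arbitrary, and let $q$ be a root nearest to $x$. Integrating $g'$ from $q$ to $z_1$, we get
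$$|v(z_1)|\leq|z_1-q|\prod_{g'(p)=0}\Big(1+\frac{|z_1-q|}{|z_1-p|}\Big).$$
Since $|x-q|\leq d|v(x)|$, each quotient is at most $(d+|\lambda_1|)/|\lambda_1-\mu_p|$, where $\mu_p=(x-p)/v(x)$. By (A1), its expectation is at most $Cd$. If $|z_1|\leq2$, then $|z_1-q|\leq3$. As $\alpha(d-1)\leq1$, the inequality of the arithmetic and geometric means gives
\begin{equation}\label{eq:inside}
\EE_x\big(|v(z_1)|^\alpha;\ |z_1|\leq2\big)\leq Cd\qquad(x\in X).
\end{equation}

Put $e_n=\EE_z|z_n|^\alpha$. Then $e_1\leq Ce^{\alpha W(z)}$. For $n\geq1$, use \eqref{eq:outside} where $|z_n|\geq2$. Elsewhere use $|z_{n+1}|^\alpha\leq2+|\lambda_{n+1}|^\alpha|v(z_n)|^\alpha$, together with \eqref{eq:inside} for the preceding step. This gives
$$e_{n+1}\leq(1-\gamma/d^2)e_n+Cd.$$
So $e_n\leq Cd^3$ for $n\geq d^2W(z)/\gamma$. By \eqref{eq:inside} and the bound $|v(x)|\leq|x|$ for $|x|\geq2$, we then have $\EE_ze^{\alpha W(z_n)}\leq Cd^3$. Jensen's inequality finishes the proof.
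\end{proof}

\subsection{Proof of the main theorem}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first prove (II) for generic $g$. Put $n(z)=\lceil C_3d^2(W(z)+\log(1/\delta))\rceil$, where $C_3$ is large enough for Proposition~\ref{p:trial} and Lemma~\ref{l:return}. Define stopping times by $n_0=0$ and $n_{i+1}=n_i+n(z_{n_i})$. Let $p_0=d^{-C}$ be the probability in Proposition~\ref{p:trial}. Then $\PP(T_\delta>n_i)\leq(1-p_0)^i$. Moreover
$$T_\delta\leq n(z_0)+\sum_{i\geq1}n(z_{n_i})\,\mathbf 1_{\{T_\delta>n_{i-1}\}}.$$
By Lemma~\ref{l:return}, $\EE(n(z_{n_i})\mid\mathcal F_{n_{i-1}})\leq Cd^2(d^2+\log(1/\delta))$. Hence
$$\EE\,T_\delta\leq n(z_0)+Cd^2\big(d^2+\log(1/\delta)\big)/p_0,$$
which gives (II).

Now let $g$ be any normalized polynomial. Take generic normalized polynomials $g_j\to g$ of degree $d$, and use the same $z_0$ and the same $\lambda_n$ for all of them. Almost surely the orbit for $g$ stays in $X$, and then each of its points is the limit of the corresponding points for $g_j$. The condition $T_\delta>n$ consists of finitely many strict inequalities. So $T_\delta(g)\leq\liminf_jT_\delta(g_j)$ almost surely. Since $W(z_0)$ is continuous in $g$, Fatou's lemma gives (II) for $g$.

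For (I) and (III), let $q$ be a root of multiplicity $k$, and let $r\leq c\varsigma/d$ with $c$ small. For $0<|x-q|\leq r$ we have $|kv(x)/(x-q)-1|\leq\varepsilon_0$. Therefore
$$|N_{g,\lambda}(x)-q|\leq|x-q|\,e^{Y_k(\lambda)/k}\qquad\text{for all }\lambda\in\CC.$$
By Lemma~\ref{l:noise}, $\exp(\theta\sum_{i\leq n}Y_k(\lambda_i))$ is a supermartingale, and it tends to $0$ exponentially fast almost surely. By the maximal inequality,
\begin{equation}\label{eq:local}
\PP_x\big(|z_n-q|\leq r\text{ for all }n,\text{ and }z_n\to q\text{ exponentially fast}\big)\geq1-(|x-q|/r)^{\theta}.
\end{equation}
At the time $T_\delta$, which is finite almost surely, the orbit is within $\delta^{1/d}$ of a root. Applying \eqref{eq:local} at that time and letting $\delta\to0$, we obtain (I).

For (III), take $r=\min(\varepsilon,c\varsigma/d)$ and $\delta=(r(p/2)^{1/\theta})^d$. The event in \eqref{eq:local}, started at time $T_\delta$, fails with probability at most $p/2$. By Markov's inequality, $T_\delta>2\EE T_\delta/p$ with probability at most $p/2$. Now apply (II) and enlarge $C$.
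\end{proof}

\section{Examples}\label{s:ex}

\begin{ex}[Admissible laws]\label{ex:adm}
Suppose that $\eta$ satisfies (A1), (A2) and $\int|\lambda-1|^2d\eta\leq1$. The last condition says that $\int|\lambda|^2d\eta\leq2\int\re\lambda\,d\eta$. It implies $\int\re\lambda\,d\eta>0$ and $\int|1-\lambda/k|^2d\eta\leq1$ for all $k\in\NN$. Jensen's inequality, which is strict here, gives (A3). So the following laws are admissible.
\begin{itemize}
\item[(i)] The law of $1+\sigma\xi$, with $\xi$ a standard complex Gaussian and $0<\sigma\leq1$. Thus Theorem~\ref{t:gauss} follows from Theorem~\ref{t:main} with $\delta=\varepsilon^d$.
\item[(ii)] The uniform law on $D(1,r)$, for $1<r\leq\sqrt2$.
\item[(iii)] The law $(1-t)\eta_0+t\eta_1$, where $\eta_0$ is any law on $D(1,1)$ with bounded density, $\eta_1$ is a law from (i) or (ii), and $t\in(0,1]$ is arbitrarily small.
\end{itemize}
\end{ex}

\begin{ex}[The powers $z^d$]\label{ex:power}
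Let $g(z)=z^d$ and $z_0=1$. Then $\log|z_n|$ is a random walk with increments $\log|1-\lambda_n/d|$. It tends to $-\infty$ only if their mean is negative, which is the first condition in (A3). By (A1), the negative part of an increment has mean at most $C/d$. By Wald's identity, the expected time to reach $|z|\leq\varepsilon$ is at least $c\,d\log(1/\varepsilon)$. So Theorem~\ref{t:gauss} is optimal in its dependence on $\varepsilon$, and some power of $d$ is necessary.
\end{ex}

\begin{ex}[A trap]\label{ex:trap}
For $g(z)=z^3-2z+2$, Newton's method has the superattracting cycle $0\mapsto1\mapsto0$. Let $\eta$ be uniform on $D(1,r)$ with $r$ small. Then (A1) and (A3) hold, but the orbit of $0$ stays near the cycle forever. So (A2) cannot simply be omitted. With Gaussian noise the orbit escapes from this cycle. By Theorem~\ref{t:gauss}, no arrangement of such traps in degree $d$ can delay it for more than polynomial expected time.
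\end{ex}

\section{List of notations}\label{s:list}
\begin{itemize}
\item $N_{g,\lambda}$, $Q_g$, $X$, $W$, $T_\delta$, normalized polynomial, admissible law: Section 1.
\item $v$, $u$, $s$, $r_0$, $c_0$, generic polynomial, $\phi_z$, $\rho$, $\hat\rho$: Section~\ref{s:pre}.
\item Level domain, weight, $\Omega(z)$, $m(z)$, $\mathcal L(\Omega)$: Section~\ref{s:pre}.
\item $\ell$, $\dist_g$, $\beta$, $A$, $U(x)$, $\kappa$: before Lemma~\ref{l:scale}.
\item $Y_k$, $\varepsilon_0$, $\theta$, $\gamma$: Lemma~\ref{l:noise}.
\item $\Delta_h$, cell, $\Omega(z,h)$: before Proposition~\ref{p:descent}.
\item $G_z$, tame and wild steps: Lemma~\ref{l:step} and the paragraph after it.
\item $R$, $L$: Proposition~\ref{p:free}.
\end{itemize}

\end{document}
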